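# The three topologies of the Moyal algebra, one column at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Várilly and Gracia-Bondía proved that three topologies on the Moyal algebra coincide: two operator topologies and one defined by a filtration of Hilbert spaces. We give an elementary proof. In the Hermite basis, the two operator topologies are compared by regarding a vector as a one-column matrix. The filtration is handled by the Cauchy–Schwarz inequality and by writing a matrix as the sum of its columns. We use no topological tensor products, no theory of nuclear or webbed spaces, and no closed graph or open mapping theorem. The proof also shows that the common topology is that of pointwise convergence on radial test functions.

## 1. The theorem

We recall the objects of [1, 2]. Let $\mathcal S_1=\mathcal S(\mathbb R)$ and $\mathcal S_2=\mathcal S(\mathbb R^2)$. All $L^2$-norms and bilinear pairings $\langle\cdot,\cdot\rangle$ use the measure $d\mu=dx/\sqrt{4\pi}$ in each variable, which absorbs the constants of [2]. The twisted product on $\mathcal S_2$ is

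$$
(F\times G)(q,p)=\frac1{(2\pi)^2}\int_{\mathbb R^4}F(q+u,p+u')\,G(q+v,p+v')\,e^{i(uv'-u'v)}\,du\,du'\,dv\,dv'.
$$

For $T\in\mathcal S_2'$, put $\langle T\times F,G\rangle=\langle T,F\times G\rangle$ and $\langle F\times T,G\rangle=\langle T,G\times F\rangle$. Define

$$
\mathcal M_L=\{T:T\times\mathcal S_2\subset\mathcal S_2\},\qquad
\mathcal M_R=\{T:\mathcal S_2\times T\subset\mathcal S_2\},\qquad
\mathcal M=\mathcal M_L\cap\mathcal M_R.
$$

The product on $\mathcal M_L$ is given by $\langle T\times S,G\rangle=\langle T,S\times G\rangle$.

**Weyl operators.** The Wigner transformation $W$ is defined by

$$
(WF)\Big(\frac{q+z}{\sqrt2},\frac{q-z}{\sqrt2}\Big)=\frac1{\sqrt{2\pi}}\int F(q,p)\,e^{ipz}\,dp .
$$

It is a partial Fourier transform followed by an orthogonal change of variables. Hence it is unitary on $L^2$ and is an automorphism of $\mathcal S_2$ and of $\mathcal S_2'$. The Weyl operator $\operatorname{Op}(T):\mathcal S_1\to\mathcal S_1'$, written $ZWT$ in [2], is the operator with kernel $WT$:

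$$
\langle \operatorname{Op}(T)\phi,\psi\rangle=\langle WT,\psi\otimes\phi\rangle .
$$

**The filtrations.** For $n\ge0$, let $h_n(x)=(2^{n-1}n!)^{-1/2}H_n(x)e^{-x^2/2}$. These Hermite functions form an orthonormal basis of $L^2(\mu)$. The twisted Hermite basis is $f_{mn}=W^{-1}(h_m\otimes h_n)$, and the *matrix* of $T\in\mathcal S_2'$ is $T_{mn}=\langle T,\overline{f_{mn}}\rangle$.

Put $w_n=2n+1$. For $s,t\in\mathbb R$, let $\mathcal G_{s,t}$ be the Hilbert space of those $T$ with

$$
\|T\|_{s,t}^2=\sum_{m,n}w_m^s\,w_n^t\,|T_{mn}|^2<\infty .
$$

Thus $\|T\|_{s,t}$ is the Hilbert–Schmidt norm of the matrix $(w_m^{s/2}T_{mn}w_n^{t/2})$ on $\ell^2$. Using its trace norm or its operator norm instead gives the Banach spaces $\mathcal I_{s,t}$ and $\mathcal B_{s,t}$, respectively.

**The three topologies on $\mathcal M_L$.**

- $\mathcal T_1$ is the topology of uniform convergence of $\operatorname{Op}(T):\mathcal S_1\to\mathcal S_1$ on bounded sets.
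- $\mathcal T_2$ is the topology of uniform convergence of $T\times\cdot:\mathcal S_2\to\mathcal S_2$ on bounded sets.
- $\mathcal T_3$ is the coarsest topology making all inclusions into $\mathcal G_{s,-\infty}=\bigcup_t\mathcal G_{s,t}$ continuous. Each union carries the locally convex inductive limit topology.

Step 1 of the proof shows that these definitions make sense. Complex conjugation carries each topology to $\mathcal M_R$, and $\mathcal M$ receives the corresponding intersection topology.

**Theorem** (Várilly and Gracia-Bondía [2, Theorems 1, 3, 4, 5 and §4]).

**(a)** *$\mathcal M_L=\bigcap_s\bigcup_t\mathcal G_{s,t}$. This space is an algebra, and $\operatorname{Op}$ is an algebra isomorphism from it onto $\mathcal L(\mathcal S_1)$, the continuous operators on $\mathcal S_1$.*

**(b)** *$\mathcal T_1=\mathcal T_2=\mathcal T_3$.*

**(c)** *The space and its topology are unchanged if $\mathcal G_{s,t}$ is replaced by $\mathcal I_{s,t}$ or by $\mathcal B_{s,t}$.*

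**(d)** *The three topologies also coincide on $\mathcal M_R$ and on $\mathcal M$. Moreover $\mathcal M_R=\bigcap_t\bigcup_s\mathcal G_{s,t}$ topologically, and likewise with $\mathcal I$ or $\mathcal B$.*

## 2. Earlier proofs and what is new

The proof in [2] obtains (a) using the kernel theorem and, through [1], the closed graph theorem. For $\mathcal T_1=\mathcal T_2$ it uses $\mathcal S_2=\mathcal S_1\widehat\otimes\mathcal S_1$ and the description of the bounded sets in this tensor product. For $\mathcal T_2=\mathcal T_3$ it uses de Wilde's open mapping theorem for webbed spaces and Grothendieck's results [7] on the locally convex structure of $\mathcal L(\mathcal S_1)$.

The simplest later treatment I know is that of Ciaś and Piszczek [3], for the space $\mathbf s\cong\mathcal S_1$ of rapidly decreasing sequences. In their §3 they compare the two operator topologies on the two-sided multiplier algebra by direct estimates and rank-one operators. Their identification of the filtration topology, in §2, rests on three general results:

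- the isomorphism $\mathcal L(\mathbf s)\cong\mathbf s'\widehat\otimes\mathbf s$;
- the equality of the injective and projective tensor topologies for nuclear spaces;
- theorems interchanging tensor products with projective and inductive limits.

Related representations of more general weighted spaces appear in [4, §4] and [5, §4].

**What is new** is a proof of the whole theorem that needs none of this structure theory. We prove a single cycle $\mathcal T_1\subset\mathcal T_2\subset\mathcal T_3\subset\mathcal T_1$. The last inclusion, for which the structure theory was used, becomes the triangle inequality (5). That inequality also gives Corollary 1, a description of the topology that I have not found stated for the Moyal algebra.

Several ingredients are borrowed. The matrix basis and the Cauchy–Schwarz argument for $\mathcal T_2\subset\mathcal T_3$ are in [1, 2]. Rank-one test elements occur in [2, 3]. Describing an inductive limit by an infimum of multiples of its weights is the idea of the projective description of Bierstedt, Meise and Summers [6]. No theorem of [1–7] is assumed below.

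## 3. Coordinates

For a sequence $x$, put $\|x\|_s^2=\sum_n w_n^s|x_n|^2$. Beyond elementary Fourier analysis and Hilbert space theory, we use one textbook result. It is also needed to pass between [3] and the Schwartz space.

**Hermite expansion theorem** ([8, Theorems V.13 and V.14]). *Taking Hermite coefficients is a topological isomorphism of $\mathcal S(\mathbb R^d)$ onto the space of rapidly decreasing families indexed by $\mathbb N^d$, and the Hermite series converge in $\mathcal S(\mathbb R^d)$. Taking coefficients is also a bijection of $\mathcal S'(\mathbb R^d)$ onto the polynomially bounded families.*

Since $W$ is unitary, $T_{mn}=\langle WT,h_m\otimes h_n\rangle$. We may therefore make the following identifications.

- $\mathcal S_1$ is the space of sequences with all norms $\|x\|_s$ finite, and $h_n$ is the $n$th unit vector.
- $\mathcal S_2$ is the space of matrices with all norms $\|F\|_{s,t}$ finite, and $f_{mn}$ is a matrix unit.
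- $\mathcal S_2'$ is the set of matrices with some norm $\|T\|_{s,t}$ finite.

In the first two cases the norms define the topology. Expanding $x\in\mathcal S_1$ in its Hermite series shows that $\operatorname{Op}(T)x$ is the matrix–vector product $Tx$.

We need two classical identities, both verified in the Appendix:

$$
W(F\times G)(x,x')=\int WF(x,y)\,WG(y,x')\,d\mu(y),\qquad \overline{f_{mn}}=f_{nm}. \tag{1}
$$

By the first identity and Parseval's formula, $\times$ is matrix multiplication on $\mathcal S_2$. The same then holds for $T\in\mathcal S_2'$ and $F\in\mathcal S_2$:

$$
(T\times F)_{mn}=\langle T,F\times f_{nm}\rangle=\Big\langle T,\sum_kF_{kn}f_{km}\Big\rangle=\sum_kT_{mk}F_{kn}. \tag{2}
$$

Write $T_n=Th_n$ for the $n$th column of $T$. Write $[x]_n$ for the matrix whose $n$th column is $x$ and whose other columns vanish. Then

$$
\|T\|_{s,t}^2=\sum_nw_n^t\|T_n\|_s^2,\qquad \big\|[x]_n\big\|_{s,t}=w_n^{t/2}\|x\|_s . \tag{3}
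$$

Cauchy–Schwarz in each row of $T$ gives the first inequality below. Applying it to each column of $F$ gives the second:

$$
\|Tx\|_s\le\|T\|_{s,t}\,\|x\|_{-t},\qquad \|TF\|_{s,r}\le\|T\|_{s,t}\,\|F\|_{-t,r}. \tag{4}
$$

We also use $\sum_nw_n^{-2}<2$.

## 4. Proof of the theorem

### Step 1. The algebra

By (4), every $T\in\bigcap_s\bigcup_t\mathcal G_{s,t}$ acts continuously on $\mathcal S_1$ and on $\mathcal S_2$. So $T\in\mathcal M_L$ and $\operatorname{Op}(T)\in\mathcal L(\mathcal S_1)$.

Conversely, by (3), a matrix $T$ belongs to $\bigcap_s\bigcup_t\mathcal G_{s,t}$ as soon as $n\mapsto\|T_n\|_s$ is polynomially bounded for each $s$. We check this in the two cases needed.

*Suppose $T$ is the matrix of an operator in $\mathcal L(\mathcal S_1)$.* Continuity gives $C$ and $r$, depending on $s$, with $\|T_n\|_s\le C\|h_n\|_r=Cw_n^{r/2}$.

*Suppose $T\in\mathcal M_L$.* Each $\|T_n\|_s=\|T\times f_{nn}\|_{s,0}$ is finite. If these numbers were not polynomially bounded, there would be $n_1<n_2<\cdots$ with $\|T_{n_j}\|_s\ge w_{n_j}^{\,j}$. The diagonal matrix $D=\sum_jw_{n_j}^{-j}f_{n_jn_j}$ is rapidly decreasing, so it lies in $\mathcal S_2$. But infinitely many columns of $TD$ have $\|\cdot\|_s$-norm at least $1$. Hence $\|T\times D\|_{s,0}=\infty$, a contradiction.

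A continuous operator on $\mathcal S_1$ is determined by its matrix. Therefore $\mathcal M_L=\bigcap_s\bigcup_t\mathcal G_{s,t}$, and $\operatorname{Op}$ maps this space bijectively onto $\mathcal L(\mathcal S_1)$.

Finally, let $T,S\in\mathcal M_L$. Since $S\times f_{nm}\in\mathcal S_2$, the computation (2) applies with $S$ in place of $F$. It shows that $T\times S$ has the matrix of $\operatorname{Op}(T)\operatorname{Op}(S)\in\mathcal L(\mathcal S_1)$. This proves (a).

### Step 2. The topologies

By their definitions, the three topologies are generated by the following seminorms, with $s,r\in\mathbb R$.

- For $\mathcal T_1$: the seminorms $\sup_{x\in A}\|Tx\|_s$, with $A\subset\mathcal S_1$ bounded.
- For $\mathcal T_2$: the seminorms $\sup_{F\in B}\|TF\|_{s,r}$, with $B\subset\mathcal S_2$ bounded.
- For $\mathcal T_3$: the seminorms $\rho$ on $\mathcal G_{s,-\infty}$ such that, for every $t$, there is a constant $C_t$ with $\rho\le C_t\|\cdot\|_{s,t}$ on $\mathcal G_{s,t}$.

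**$\mathcal T_1\subset\mathcal T_2$.** We have $\|Tx\|_s=\|T[x]_0\|_{s,0}$. If $A$ is bounded in $\mathcal S_1$, then $\{[x]_0:x\in A\}$ is bounded in $\mathcal S_2$ by (3).

**$\mathcal T_2\subset\mathcal T_3$.** By (4), $\rho(T)=\sup_{F\in B}\|TF\|_{s,r}$ is a seminorm of the third kind, with $C_t=\sup_{F\in B}\|F\|_{-t,r}$.

**$\mathcal T_3\subset\mathcal T_1$.** Given $\rho$ of the third kind, put

$$
b_n=\inf_t\,C_t\,w_n^{t/2}.
$$

Let $T\in\mathcal M_L$. The one-column matrix $[T_n]_n$ belongs to $\mathcal G_{s,t}$ for *every* $t$, so (3) gives $\rho([T_n]_n)\le b_n\|T_n\|_s$. The series $T=\sum_n[T_n]_n$ converges in any $\mathcal G_{s,t}$ that contains $T$, and $\rho$ is continuous there. Hence

$$
\rho(T)\le\sum_nb_n\|T_n\|_s\le2\sup_n\big\|T(w_n^2b_nh_n)\big\|_s . \tag{5}
$$

The set $A=\{w_n^2b_nh_n:n\ge0\}$ is bounded in $\mathcal S_1$, because for every $r$,

$$
\|w_n^2b_nh_n\|_r=w_n^{(r+4)/2}\,b_n\le C_{-r-4}.
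$$

So the right side of (5) is a $\mathcal T_1$-continuous seminorm. This proves (b).

### Step 3. The other filtrations and the other side

A one-column matrix has rank at most one, so its trace norm is the $\ell^2$-norm of that column. The trace norm of any matrix is therefore at most the sum of its column norms. Also, each column norm is at most the operator norm. Together with the usual ordering of the three norms, this gives

$$
\|T\|_{\mathcal B_{s,t}}\le\|T\|_{s,t}\le\|T\|_{\mathcal I_{s,t}}\le\sum_nw_n^{t/2}\|T_n\|_s\le2\|T\|_{\mathcal B_{s,t+4}}. \tag{6}
$$

Thus $\mathcal B_{s,t+4}\subset\mathcal I_{s,t}\subset\mathcal G_{s,t}\subset\mathcal B_{s,t}$ continuously. The three inductive limits over $t$ therefore agree for each fixed $s$, which proves (c).

The defining integral gives $\overline{F\times G}=\overline G\times\overline F$, and hence $\overline{T\times F}=\overline F\times\overline T$. So conjugation exchanges $\mathcal M_L$ and $\mathcal M_R$. By (1), it takes a matrix to its conjugate transpose. It therefore maps $\mathcal G_{s,t}$ isometrically onto $\mathcal G_{t,s}$, and likewise for $\mathcal I$ and $\mathcal B$. This gives (d) for $\mathcal M_R$, and taking intersections gives (d) for $\mathcal M$. ∎

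## 5. Two consequences

**Corollary 1.** *The topology of $\mathcal M_L$ is generated by the seminorms*

$$
\|T\times D\|_{s,0}=\Big(\sum_{m,n}w_m^s\,|T_{mn}|^2\,|d_n|^2\Big)^{1/2},
$$

*where $s\in\mathbb R$ and $D=\sum_nd_nf_{nn}$ with $(d_n)$ rapidly decreasing. In particular, a net $(T^{(i)})$ converges to $T$ in $\mathcal M_L$ if and only if $T^{(i)}\times F\to T\times F$ in $\mathcal S_2$ for each $F\in\mathcal S_2$. It suffices to test radial $F$.*

*Proof.* These are $\mathcal T_2$-seminorms, with $B=\{D\}$. Conversely, given $\rho$ as in Step 2, the sequence $d_n=w_nb_n$ is rapidly decreasing. The first inequality in (5) and Cauchy–Schwarz give $\rho(T)\le\sqrt2\,\|T\times D\|_{s,0}$. Each $f_{nn}$ is radial by (8) below, so $D$ is radial. ∎

Pointwise convergence on $\mathcal S_1$, in contrast, gives a strictly weaker topology. It admits no continuous norm, since any finite set of vectors is annihilated by a nonzero operator. The choice $d_n=e^{-n}$ in Corollary 1 does give a norm.

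We also recover the trace-class criterion [2, Theorem 6], with the same constant.

**Corollary 2.** *If $r>1$ and $T\in\mathcal G_{r,0}\cup\mathcal G_{0,r}$, then $\operatorname{Op}(T)$ extends to a trace-class operator on $L^2$, and*

$$
\|T\|_{\mathcal I_{0,0}}\le\big((1-2^{-r})\zeta(r)\big)^{1/2}\min\big(\|T\|_{r,0},\|T\|_{0,r}\big).
$$

*Proof.* By (6) and Cauchy–Schwarz,

$$
\|T\|_{\mathcal I_{0,0}}\le\sum_n\|T_n\|_0\le\Big(\sum_nw_n^{-r}\Big)^{1/2}\|T\|_{0,r},
$$

and $\sum_nw_n^{-r}=(1-2^{-r})\zeta(r)$. Conjugation gives the other bound. ∎

## Appendix. The classical formulas

We verify (1), and check that our $f_{mn}$ are the functions used in [2]. Fourier inversion gives, for $K\in\mathcal S_2$,

$$
(W^{-1}K)(q,p)=\frac1{\sqrt{2\pi}}\int K\Big(\frac{q+z}{\sqrt2},\frac{q-z}{\sqrt2}\Big)e^{-ipz}\,dz. \tag{7}
$$

Since the $h_n$ are real, the substitution $z\mapsto-z$ shows that $\overline{f_{mn}}=f_{nm}$.

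In the absolutely convergent integral defining $F\times G$, integrate first over $u'$ and $v'$. The result is

$$
\frac1{2\pi}\iint WF\Big(\frac{q+u-v}{\sqrt2},\frac{q+u+v}{\sqrt2}\Big)\,WG\Big(\frac{q+u+v}{\sqrt2},\frac{q-u+v}{\sqrt2}\Big)\,e^{-ip(u-v)}\,du\,dv .
$$

Put $z=u-v$ and $y=(q+u+v)/\sqrt2$, so that $du\,dv=\sqrt{2\pi}\,d\mu(y)\,dz$. The expression becomes (7) for the Schwartz kernel $K(x,x')=\int WF(x,y)\,WG(y,x')\,d\mu(y)$. This proves (1).

The generating function of the Hermite polynomials gives

$$
g_\alpha(x):=\sum_m\frac{\alpha^m}{\sqrt{m!}}\,h_m(x)=\sqrt2\,e^{-x^2/2+\sqrt2\,\alpha x-\alpha^2/2}.
$$

With $\xi=q-ip$, the Gaussian integral in (7) yields

$$
W^{-1}(g_\alpha\otimes g_\beta)(q,p)=2\,e^{-|\xi|^2/2+\alpha\xi+\beta\bar\xi-\alpha\beta}.
$$

Differentiate under the integral and compare coefficients of $\alpha^m\beta^n$. Since $L_n^{m-n}(y)=\sum_{j=0}^n\binom m{n-j}(-y)^j/j!$, we obtain, for $m\ge n$,

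$$
f_{mn}(q,p)=2(-1)^n\sqrt{\frac{n!}{m!}}\;\xi^{m-n}\,L_n^{m-n}(|\xi|^2)\,e^{-|\xi|^2/2}. \tag{8}
$$

This is formula (2) of [2].
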